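\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lema}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Invariant continua for fibered holomorphic transformations: a sharp criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ponce proved that an indifferent invariant curve of a fibered holomorphic map over an irrational rotation is joined to the boundary of a surrounding tube by an invariant continuum. We determine exactly which compact invariant sets have this property, for an arbitrary compact base and arbitrary compact neighborhoods. Over a minimal base, the only exceptions are unions of attracting and repelling finite coverings of the base. In fibers of higher dimension one dominated neutral direction still produces continua, but a quasi-periodically forced H\'enon map can have an invariant curve with two zero Lyapunov exponents and no continuum. Finally we prove Ponce's conjecture on singular fibers in its strongest form: all the fibers outside a single orbit can be points.
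\end{abstract}

\section{Introduction}
Let $T$ be a homeomorphism of a compact metric space $X$ and let $\Omega\subset X\times\C^m$ be open. We study continuous injective maps
\[
F:\Omega\longrightarrow X\times\C^m,\qquad (\theta,z)\longmapsto\big(T\theta,f_\theta(z)\big),
\]
that are holomorphic in $z$. Following M.~Ponce \cite{P1}, such a map is called a fibered holomorphic dynamics, or \emph{fhd}. When $T\theta=\theta+\alpha$ is a minimal translation of $X=\Td$ we speak of the \emph{quasi-periodic case}, and when $X$ is a point, of the \emph{non fibered case}. Unless otherwise stated, $m=1$.

Refining a construction of G.~D.~Birkhoff \cite{Bi}, R.~P\'erez-Marco \cite{PM} showed that an indifferent fixed point of a univalent map lies in a completely invariant continuum which reaches the boundary of a given Jordan neighborhood. The main theorem of \cite{P1} extends this to indifferent invariant curves in the quasi-periodic case. It was later used to prove a fibered Naishul theorem \cite{P2}. D.~Coronel, A.~Navas and Ponce \cite{CNP} built similar sets at infinity for fibered Euclidean isometries, over minimal bases that can be approximated by homeomorphisms with periodic orbits. In the non fibered case, T.~Firsova, M.~Lyubich, R.~Radu and R.~Tanase \cite{FLRT} gave a topological proof which also covers semi-indifferent germs of $\C^2$. The last three authors \cite{LRT} then treated germs of $\C^m$ with exactly one neutral eigenvalue.

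The purpose of this work is to find the range of validity of Ponce's theorem. The fibered results above come from periodic approximation of the base. We replace that step, together with the linearization theorems behind it, by a non-autonomous perturbation and a length--area estimate. This gives a necessary and sufficient condition, with no assumption on the base, the invariant set or the shape of the neighborhood. We then consider fibers of higher dimension, and we answer the question on the size of the fibers which closes \cite{P1}.

\section{Definitions}
The fiber of a set $A\subset X\times \C^m$ over $\theta$ is denoted by $A_\theta$, and we write $F^n(\theta,z)=(T^n\theta,f^n_\theta(z))$ for $n\in\Z$. Note that $F(\Omega)$ is open and that $F^{-1}$ is a \emph{fhd} over $T^{-1}$. A set $M\subset\Omega$ is \emph{invariant} if $F(M)=M$. Neighborhoods are always contained in $\Omega$. Their interior and boundary are taken in $X\times\C^m$.

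\begin{defi}
Let $M$ be a compact invariant set and $N$ a compact neighborhood of $M$. Let $\Lambda(N)$ be the set of points whose complete orbit is defined and stays in $N$. We denote by $K(M,N)$ the union of those connected components of the fibers of $\Lambda(N)$ which meet $M$.
\end{defi}

An \emph{invariant curve} is an invariant graph of a continuous function on $X$. After a translation in each fiber it becomes the zero section $X\times\{0\}$, and we then write $K(N)$ for $K(M,N)$. This is the largest invariant subset of $N$ whose fibers are connected and contain $0$. A fiber equal to $\{0\}$ is called \emph{singular}. In the quasi-periodic case the curve is \emph{indifferent} if $\int\log|f_\theta'(0)|\,d\theta=0$.

\begin{defi}
A compact invariant set $M$ is \emph{neutral} if it contains a point $(\theta,z)$ with
\[
\sup_{n\in\Z}\big|(f^n_\theta)'(z)\big|<\infty .
\]
It is an \emph{attracting covering} if the projection $M\to X$ is a finite covering map and $|(f_\theta^\ell)'|<1$ on $M$ for some $\ell\geq1$. A \emph{repelling covering} is an attracting covering for $F^{-1}$.
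\end{defi}

The absence of bounded orbits for the derivative is the classical quasi-hyperbolicity condition of \cite{SS,Ma}.

\begin{defi}\label{dom}
Let $m\geq2$, let the zero section be invariant, and put $A_\theta=Df_\theta(0)$. The curve has a \emph{dominated neutral direction} if there is a continuous $A$-invariant splitting $\C^m=E^-_\theta\oplus E^c_\theta\oplus E^+_\theta$ into complex subspaces, with $\dim E^c=1$ and $E^\pm$ possibly zero, such that:
\begin{itemize}
\item[$i)$] for some continuous norms and some $\kappa<1$, the function $a(\theta)=\|A_\theta|_{E^c}\|$ satisfies $\|A_\theta|_{E^-}\|\leq\kappa a(\theta)$ and $\|(A_\theta|_{E^+})^{-1}\|\leq\kappa/a(\theta)$;
\item[$ii)$] $\sup_{n\in\Z}\|Df^n_\theta(0)|_{E^c}\|<\infty$ for some $\theta$.
\end{itemize}
\end{defi}

\section{Statement of the results}
Our main result is the following.

\begin{theo}\label{main}
Let $F$ be a \emph{fhd} with $m=1$ over any homeomorphism $T$ of a compact metric space, and let $M$ be a non-empty compact invariant set.
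\begin{itemize}
\item[$a)$] If $M$ is neutral, then $K(M,N)\cap\partial N\neq\emptyset$ for every compact neighborhood $N$ of $M$.
\item[$b)$] If $M$ is not neutral, then for every small enough $N$ the fibers of $\Lambda(N)$ are finite. In particular $K(M,N)=M$.
\item[$c)$] If $T$ is minimal, then $M$ fails to be neutral exactly when it is the disjoint union of an attracting and a repelling covering, one of which may be empty.
\end{itemize}
\end{theo}

\begin{coro}\label{cor}
The set $K(M,N)$ meets $\partial N$ for every $N$ in each of the following cases:
\begin{itemize}
\item[$i)$] $M$ carries an ergodic probability measure $\mu$ with $\int\log|f'_\theta(z)|\,d\mu=0$;
\item[$ii)$] some fiber of $M$ is infinite.
\end{itemize}
\end{coro}

Ponce's theorem concerns an indifferent curve in the quasi-periodic case, and a tube $N$ whose fibers are closed Jordan domains varying continuously. It provides a compact connected invariant set $K\subset N$, with connected full fibers, which contains the curve and meets $\partial N$. It is thus contained in case $i)$, the topological properties of $K(N)$ being supplied by lemma \ref{elem}. Case $ii)$ applies, for instance, to the invariant torus of any quasi-periodically forced analytic circle diffeomorphism, whatever its rotation number and Lyapunov exponents.

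The same method gives a fibered version of the local existence results of \cite{FLRT,LRT}.

\begin{theo}\label{high}
Let $m\geq2$ and let $T$ be arbitrary. If an invariant curve has a dominated neutral direction, then $K(N)\cap\partial N\neq\emptyset$ for every small enough compact neighborhood $N$ of the curve.
\end{theo}

One might expect a vanishing Lyapunov exponent to suffice in every dimension. It does not, even when all the exponents vanish.

\begin{theo}\label{henon}
For every minimal translation of $\Td$ and every $b\in(0,1]$ there is a continuous function $v:\Td\to\R$ such that the map of $\Td\times\C^2$
\[
F(\theta,z,z')=\big(\theta+\alpha,\ v(\theta)z-z^2-bz',\ z\big)
\]
has Lyapunov exponents $0$ and $\log b$ along the zero section, while $K(N)$ is the zero section for every compact neighborhood $N$.
\end{theo}

The case $b=1$ shows that theorem \ref{high} fails for $\dim E^c=2$. The case $b<1$ shows that domination cannot be replaced by simplicity of the zero exponent. Products with a linear contraction give counterexamples for every $m\geq 2$.

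We return to $m=1$. If $K(N)$ meets $\partial N$, its fibers are non-singular over at least one orbit of $T$. Ponce conjectured that singular fibers can occur. That some do can already be deduced from the Furstenberg example recalled in \cite{P1}. We show that the non-singular fibers can be prescribed, and that one orbit is all that can be guaranteed.

\begin{theo}\label{sing}
Let $T$ be minimal and let $C\subset X$ be a non-empty compact set with $T^nC\cap C=\emptyset$ for all $n\neq0$. There is a continuous $\phi:X\to\R$, of zero mean for every invariant measure, such that for $F(\theta,z)=(T\theta,e^{\phi(\theta)}z)$ and $K=K(X\times\overline\D)$ one has
\[
K_\theta\neq\{0\}\iff\theta\in\bigcup_{n\in\Z}T^nC,\qquad\quad K_\theta\cap\partial\D\neq\emptyset\iff\theta\in C.
\]
\end{theo}

Taking for $C$ a point we obtain, for every $\alpha$, an indifferent curve whose largest continuum touches the boundary in one fiber only and is singular outside the orbit of that fiber.

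\section{Proofs}
We begin with the elementary properties of $K(M,N)$. We shall use several times that the subcontinua of a compact metric space form a compact set for the Hausdorff distance.

\begin{lema}\label{elem}
The set $K(M,N)$ is compact and invariant, and it is connected if $M$ is. If $m=1$ and the fibers of $N$ are full, then the components of the fibers of $K(M,N)$ are full.
\end{lema}
\begin{proof}
The set $\Lambda(N)$ is compact, and $F$ maps each of its fibers homeomorphically onto the next. This gives invariance. A Hausdorff limit of components meeting $M$ is a continuum which lies in a fiber of $\Lambda(N)$ and meets $M$. This gives compactness. Connectedness is clear.

Let $Q$ be a component of $\Lambda(N)_\theta$ and let $\widehat Q\subset N_\theta$ be its filling. The full continuum $\widehat Q$ has a simply connected neighborhood on which $f_\theta$ is univalent, so $f_\theta(\widehat Q)$ is the filling of $f_\theta(Q)$. Applying this to all the iterates of $Q$ we get $\widehat Q\subset\Lambda(N)_\theta$, hence $\widehat Q=Q$.
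\end{proof}

The next lemma holds for every $m$. It is a version for continua of the stability of isolating neighborhoods \cite{Co}.

\begin{lema}\label{robust}
Let the zero section be invariant and suppose $K(N)\cap\partial N=\emptyset$. Then there is $n_0\geq1$ with the following property. Let $\theta\in X$, and let $Z$ be a connected set of sequences $(z_k)_{|k|\leq n_0}$ which contains the zero sequence and whose elements satisfy
\[
(T^k\theta,z_k)\in N,\qquad |z_{k+1}-f_{T^k\theta}(z_k)|\leq 1/n_0
\]
for all relevant $k$. Then $(\theta,z_0)\notin\partial N$ for every element of $Z$.
\end{lema}
\begin{proof}
Otherwise there is a counterexample $(\theta_j,Z_j)$ for each value $j$ of $n_0$. We replace $Z_j$ by its closure and extend its elements by zeros. It becomes a continuum in the compact product space $B^\Z$, where $B$ is a large closed ball. Along a subsequence, $\theta_j\to\theta$ and $Z_j$ converges to a continuum of complete orbits of $F$ in $N$. The projection of this continuum to the coordinate $z_0$ is a connected subset of $\Lambda(N)_\theta$ which contains $0$ and meets $(\partial N)_\theta$. This is a contradiction.
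\end{proof}

\subsection{Proof of theorem \ref{main} a)}\label{seca}
\paragraph{Reduction to a curve.} We take $F|_M$ as a new base, with fiber maps $w\mapsto f_\theta(z+w)-f_\theta(z)$ over $(\theta,z)\in M$. The map $\pi((\theta,z),w)=(\theta,z+w)$ semiconjugates this \emph{fhd} to $F$. The set $\pi^{-1}(N)$ is a compact neighborhood of the zero section, and $\pi$ maps its boundary into $\partial N$ and $K(\pi^{-1}(N))$ into $K(M,N)$. We may therefore assume that $M$ is the zero section.

Suppose that $K(N)\cap\partial N=\emptyset$, and let $n_0$ be given by lemma \ref{robust}. We fix $0<r_0<R$ with
\[
\{|z|\leq r_0\}\subset\operatorname{int}N,\qquad N\subset\{|z|<R\}.
\]

\paragraph{The perturbation.} We modify the dynamics along one orbit of the base, so that a whole disc converges to $0$ in both directions of time. This disc plays the role of the invariant petals in \cite{FLRT}. Let $\theta$ be such that $|(f^k_\theta)'(0)|\leq C_0$ for all $k\in\Z$, and put $\theta_k=T^k\theta$. Choose $\eta>0$ with $(e^\eta-1)\max_N|f|\leq1/n_0$ and define
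\[
g_k=e^{-\eta}f_{\theta_k}\quad(k\geq0),\qquad g_k=e^{\eta}f_{\theta_k}\quad(k<0),\qquad D_k=e^{-\eta|k|}\,|(f_\theta^k)'(0)| .
\]
Thus $D_0=1$, $D_{k+1}/D_k=|g_k'(0)|$ and $D_k\leq C_0e^{-\eta|k|}$.

Let $n>n_0$. A \emph{chain} is a sequence $(z_k)_{|k|\leq n}$ with $z_k\in\Omega_{\theta_k}$ and $z_{k+1}=g_k(z_k)$. Let $\Sigma$ be the set of chains, let $\Sigma_N$ be the set of those with $(\theta_k,z_k)\in N$ for all $k$, and let $\zeta_k:\Sigma\to\C$ be the coordinate $z_k$. We will use only the following properties.
\begin{itemize}
\item[(P1)] $\Sigma$ is a Riemann surface, perhaps disconnected, containing the zero chain. Each $\zeta_k$ is holomorphic and injective, and $|\zeta_k|=|z_k|$.
\item[(P2)] $\Sigma_N$ is compact.
\item[(P3)] There is $C_1$, independent of $n$, such that on $\Sigma_N$
\[
\frac{|\zeta_j|}{D_j}\leq e^{C_1|\zeta_k|}\,\frac{|\zeta_k|}{D_k}\qquad\text{whenever }|j-k|=1 .
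\]
\end{itemize}
The first follows from the injectivity of the $g_k$, and the second is clear. For the third, the function $f_\vartheta(z)/(f_\vartheta'(0)z)$ is continuous, does not vanish on $N$, and equals $1+O(|z|)$ uniformly in $\vartheta\in X$. Hence on $N$ the logarithm of its modulus is $O(|z|)$, and $|f_\vartheta(z)|$ is comparable to $|z|$.

Choose $\delta>0$, independent of $n$, with $2\delta C_0<r_0$ and $2\delta C_1\sum_{k\in\Z}D_k\leq\log2$. By (P3) and induction on $|k|$, every chain in $\Sigma_N$ with $|\zeta_0|\leq\delta$ satisfies
\begin{equation}\label{small}
|\zeta_k|\leq2\delta D_k<r_0e^{-\eta|k|}\qquad(|k|\leq n).
\end{equation}

\paragraph{Length and area.} We conclude by the length--area method (see \cite{Ah}). Identify $\Sigma$ with an open subset of $\C$ by means of $\zeta_0$. Let $W$ be the open set of chains with $(\theta_k,z_k)\in\operatorname{int}N$ for all $k$. It contains $0$, and $\overline W\subset\Sigma_N$ by (P2). For $t\in[0,2\pi]$ let $r(t)<R$ be the least $r>0$ with $re^{it}\notin W$.

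The segment $[0,r(t)]e^{it}$ is a connected subset of $\Sigma_N$. At its endpoint we have $(\theta_k,z_k)\in\partial N$, and so $|\zeta_k|>r_0$, for some $k$. By (\ref{small}), $r(t)>\delta$. If $|k|\leq n-n_0$, restricting the chains of the segment to $[k-n_0,k+n_0]$ would contradict lemma \ref{robust}. Hence $k$ belongs to the set
\[
J=\{k:\ n-n_0<|k|\leq n\},
\]
which has only $2n_0$ elements.

Put $\omega=\eta(n-n_0)$ and $\mathcal A=\{r_0e^{-\omega}<|\zeta|<r_0\}$. For $k\in J$ let $\varrho_k=|\zeta_k'/\zeta_k|$ on $W\cap\zeta_k^{-1}(\mathcal A)$, and $\varrho_k=0$ elsewhere in $\C$. Since $\zeta_k$ is injective,
\[
\iint_\C\varrho_k^2\leq\iint_{\mathcal A}|\zeta|^{-2}=2\pi\omega .
\]
By (\ref{small}) and the preceding paragraph, for every $t$ there is $k\in J$ such that the image of $[\delta,r(t)]e^{it}$ under $\zeta_k$ crosses $\mathcal A$. For this $k$ we have $\int_\delta^R\varrho_k(re^{it})\,dr\geq\omega$. The Cauchy--Schwarz inequality now gives
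\[
2\pi\omega\leq\sum_{k\in J}\int_0^{2\pi}\!\!\int_\delta^R\varrho_k(re^{it})\,dr\,dt\leq2n_0\,(2\pi\omega)^{1/2}\Big(2\pi\log\frac R\delta\Big)^{1/2}.
\]
Thus $\eta(n-n_0)\leq4n_0^2\log(R/\delta)$, which is false for large $n$. \qed

\subsection{Proof of theorem \ref{main} b), c) and of corollary \ref{cor}}
For $p=(\theta,z)$ write $S_n(p)=\log|(f_\theta^n)'(z)|$, so that $S_{n+k}(p)=S_n(p)+S_k(F^np)$. Suppose $M$ is not neutral. By compactness there is $L$ such that
\begin{equation}\label{qh}
\max_{|n|\leq L}S_n(p)>1
\end{equation}
for all $p\in M$. The same then holds on $Y=\Lambda(N)$ if $N$ is small. Iterating (\ref{qh}) we find, for each $p\in Y$ and $j\geq 1$, an integer $n_j$ with
\begin{equation}\label{growth}
|n_j|\leq Lj,\qquad S_{n_j}(p)>j .
\end{equation}
Hence $Y=Y^-\cup Y^+$, where $Y^\pm=\{p\in Y:\sup_{n\geq0}S_{\pm n}(p)=\infty\}$. Let $B$ bound $|S_n|$ on $Y$ for $|n|\leq L$, and put $\ell=L\lceil B+2\rceil$.

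\begin{lema}\label{past}
If $p\in Y^-$, then $S_\ell(F^jp)\leq-2$ for all sufficiently negative $j$.
\end{lema}
\begin{proof}
Let $\mu_j=\max_{j\leq n\leq0}S_n(p)$. For $j$ sufficiently negative, $\mu_j>B$, so the maximum is attained at some $n<-L$. By (\ref{qh}) at $F^np$ there is $n'\in[n-L,0]$ with $S_{n'}(p)>\mu_j+1$. Necessarily $n'<j$, so $n<j+L$. It follows that $\mu_{j-L}>\mu_j+1$ and $S_j(p)\geq\mu_j-B$. Therefore, for $j$ sufficiently negative,
\[
S_{j+\ell}(p)-S_j(p)\leq\mu_{j+\ell}-\mu_j+B\leq-2 .\qedhere
\]
\end{proof}

\paragraph{Finite fibers.} Choose $\rho>0$ such that, whenever $p\in Y$ and $S_\ell(p)\leq-2$, the map $F^\ell$ is defined and $\frac12$-Lipschitz on the closed disc $\Delta(p)$ of radius $\rho$ around $p$ in its fiber.

Let $p\in Y^-$ and $p'\in Y$, and suppose that $F^{-n}p'\in\Delta(F^{-n}p)$ for arbitrarily large $n$. Infinitely many of these $n$ are congruent modulo $\ell$ to a fixed large $n_1$. By lemma \ref{past}, the distance from $F^{-n_1}p$ to $F^{-n_1}p'$ is at most $2^{-(n-n_1)/\ell}\rho$ for all such $n>n_1$. Hence $p=p'$.

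Consequently, if $E$ is a finite subset of a fiber of $Y^-$, then $F^{-n}E$ is $\rho$-separated for all large $n$. As $Y$ is bounded, the fibers of $Y^-$ have bounded cardinality. The same argument for $F^{-1}$ applies to $Y^+$. This proves $b)$.

\paragraph{Minimal base.} Let $T$ be minimal, and apply the above with $Y=M$. The set
\[
A=\{p\in M:\ S_\ell(F^jp)\leq-2\text{ for all }j\in\Z\}
\]
is compact, invariant and contained in $Y^-$. By lemma \ref{past}, the backward orbit of any point of $Y^-$ tends to $A$.

Suppose $A\ne\emptyset$, and take a fiber $A_\theta$ of maximal cardinality $k$. Its distant preimages are $\rho$-separated, and every tail of the backward orbit of $\theta$ is dense. By compactness, every fiber of $A$ consists of exactly $k$ points at mutual distance at least $\rho$. Since $A$ is closed, these points vary continuously. So $A$ is an attracting covering, and the union of the discs $\Delta(q)$, $q\in A$, is a neighborhood of $A$.

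If $p\in Y^-$, then $F^{-j\ell}p$ lies in this neighborhood for all large $j$, so $p$ is within $2^{-j}\rho$ of $A$. Thus $Y^-=A$. Symmetrically, $Y^+$ is empty or a repelling covering. The two sets are disjoint, because $S_n\to-\infty$ on $A$ as $n\to+\infty$. Conversely, a union of attracting and repelling coverings is clearly not neutral. This proves $c)$. \qed

\paragraph{Proof of corollary \ref{cor}.} In case $i)$, Birkhoff's ergodic theorem gives a point $p\in M$ with $S_n(p)=o(|n|)$ as $n\to\pm\infty$. This is incompatible with (\ref{growth}), so $M$ is neutral. In case $ii)$, $M$ is neutral by part $b)$. \qed

\medskip
The same argument shows that condition $ii)$ of definition \ref{dom} holds as soon as $\log a$ has zero mean for some ergodic measure.

\subsection{Proof of theorem \ref{high}}
We write $z=z^-+z^c+z^+$ and use the norm $|z|=\max(|z^-|,|z^c|,|z^+|)$. The map $A_\theta$ sends the cone $\{|z^-|\leq|z|/2\}$ into $\{|z^-|\leq\kappa|z|/2\}$. Likewise $A_\theta^{-1}$ sends the cone $\{|z^+|\leq|z|/2\}$ into $\{|z^+|\leq\kappa|z|/2\}$. Hence every linear map close enough to $A_\theta$ preserves the first cone, and its inverse preserves the second. We shrink $\Omega$ to $\{|z|<R\}$, with $R$ so small that this applies to every average of $Df_\theta$ over a segment in $\Omega_\theta$.

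Let $N\subset\Omega$ and suppose $K(N)\cap\partial N=\emptyset$. We take $\theta$ from condition $ii)$, define $n_0$, $\eta$, $g_k$ and chains as in section \ref{seca}, and put $D_k=e^{-\eta|k|}\|Df_\theta^k(0)|_{E^c}\|$. The chains form a complex manifold of dimension $m$. This time $\Sigma$ is the set of chains with
\[
z_{-n}^-=0,\qquad z_n^+=0,
\]
and $\zeta_k=z_k^c$, where $E^c_{\theta_k}$ is identified with $\C$ by a linear isometry.

Let $(\xi_k)$ be the difference of two elements of $\Sigma$, or a tangent vector to the manifold of chains with $\xi^-_{-n}=0$ and $\xi^+_n=0$. Propagating the first cone forward from time $-n$ and the second backward from time $n$, we obtain $|\xi_k^\pm|\leq|\xi_k|/2$. Hence
\[
|\xi_k|=|\xi_k^c|\qquad(|k|\leq n).
\]
Moreover, if one $\xi_k$ vanishes then all do.

For tangent vectors, this shows that the differential of the $m-1$ equations defining $\Sigma$ has a kernel of dimension at most one. It therefore has maximal rank, and $\Sigma$ is a Riemann surface. For differences, it shows that each $\zeta_k$ is injective on $\Sigma$ and, by comparison with the zero chain, that $|z_k|=|\zeta_k|$. This is (P1), and (P2) is clear. Finally $z_{k+1}^c=e^{\pm\eta}\big(A_{\theta_k}z_k^c+O(|\zeta_k|^2)\big)$, which gives (P3) if $R$ was chosen small enough in terms of $F$. The rest of section \ref{seca} applies without change. \qed

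\subsection{Proof of theorem \ref{henon}}
We construct $v$ as a limit of potentials with positive exponent. The exponent is lowered by perturbations on the bases of high Rokhlin towers, as in \cite{Bo}, and these bases are nested, as are the critical sets in \cite{Yo,WY}. Throughout the construction we preserve a localization property which rules out continua.

The norm $\|\cdot\|$ is that of $\ell^1(\Z)$, whose standard basis is $(\delta_p)$. Given $v$ and $\theta$, put $v_n=v(T^n\theta)$ and
\[
(Hw)_n=v_nw_n-w_{n-1}-bw_{n+1}.
\]
An orbit of $F$ has the form $(T^n\theta,z_n,z_{n-1})$ with $v_nz_n-z_{n+1}-bz_{n-1}=z_n^2$. If it is bounded, then
\begin{equation}\label{dual}
\sum_nw_nz_n^2=\sum_n(Hw)_nz_n\qquad\text{for all }w\in\ell^1 .
\end{equation}

\begin{lema}\label{test}
Suppose that for every $\theta$ there are $w\in\ell^1$ and $\sigma\geq0$ with
\[
\|w-\delta_0\|\leq1/20,\qquad\|Hw-\sigma\delta_0\|\leq\sigma/20 .
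\]
Then $K(N)$ is the zero section for every $N$.
\end{lema}
\begin{proof}
Let $s$ be the maximum of $|z_0|$ on $K(N)$, attained over $\theta$, and suppose $s>0$. Orbits in $K(N)$ satisfy $|z_n|\leq s$ for all $n$. So (\ref{dual}) gives $|z_0^2-\sigma z_0|\leq s(s+\sigma)/20$ on $K(N)_\theta$. This fiber is connected, so $|z_0|$ takes both values $s$ and $s/2$ on it. Hence
\[
|s-\sigma|\leq(s+\sigma)/20,\qquad|s/2-\sigma|\leq(s+\sigma)/10 .
\]
The first inequality gives $\sigma\leq2s$. Adding the two then yields $s/2\leq9s/20$, a contradiction.
\end{proof}

\paragraph{Admissible potentials.} A continuous real function $v$ is \emph{admissible} if, for every $\theta$, the operator $H$ is invertible on $\ell^1$ and $H^{-1}$ has non-negative entries. The entries are then positive: by the equation, a zero of $H^{-1}\delta_p$ would spread to its neighbors and reach $p$, where it cannot occur. We define positive vectors $u^p\in\ell^1$ and numbers $\sigma_p>0$ by
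\[
Hu^p=\sigma_p\delta_p,\qquad u^p_p=1 .
\]
We write $u(\theta)=u^0$ and $\sigma(\theta)=\sigma_0$. These are continuous in $\theta$, since $H$ is continuous in operator norm. The vector $u^p$ is the translate of $u(T^p\theta)$, and $\sigma_p=\sigma(T^p\theta)$. Moreover
\begin{equation}\label{mult}
u^p_r=u^p_qu^q_r\qquad\text{if $q$ lies between $p$ and $r$.}
\end{equation}
Indeed, let $p<q$ and let $y$ equal $u^p-u^p_qu^q$ on $[q,\infty)$ and $0$ elsewhere. Then $Hy$ is supported at $q$, so $y$ is a multiple of $u^q$. As $y_q=0$, it vanishes. The case $p>q$ is symmetric.

Put $\lambda_\pm=-\int\log u_{\pm1}(\theta)\,d\theta$. By (\ref{mult}) and unique ergodicity, $\frac1n\log u_{\pm n}\to-\lambda_\pm$ uniformly. The vectors $u(\theta)$ form a compact subset of $\ell^1$, so $u_{\pm n}<1$ everywhere for large $n$. Since $\int\log u_{\pm n}=-n\lambda_\pm$, we get $\lambda_\pm>0$.

By (\ref{mult}), the ratios $y^+_{n+1}/y^+_n=u^n_{n+1}$ and $y^-_{n-1}/y^-_n=u^n_{n-1}$ define two positive solutions of $Hy=0$ on $\Z$. The sequences $b^ny_n^\pm$ solve the linearized equation
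\begin{equation}\label{lin}
z_{n+1}=v_nz_n-bz_{n-1}.
\end{equation}
Its Lyapunov exponents are therefore $\log b-\lambda_+<\log b+\lambda_-$. Their sum is $\log b$, so the top exponent is $\lambda(v)=\lambda_+$, and $\lambda_-\geq\lambda_+$. In particular, for a constant $C_v$,
\begin{equation}\label{decay}
u^p_q\leq C_v\,e^{-0.9\,\lambda(v)|p-q|}.
\end{equation}

\begin{lema}\label{step}
Let $v$ be admissible, let $O\subset\Td$ be open and non-empty, and let $\eps>0$. There are a non-empty open set $O'\subset O$ and an admissible $v'$, with associated functions $u'$ and $\sigma'$, such that
\begin{itemize}
\item[$i)$] $v'=v$ outside $O'$, and $0\leq v-v'\leq\sigma$;
\item[$ii)$] $\|u'-u\|\leq\eps$ on $O'$, and $\inf_{O'}\sigma'\leq\eps$;
\item[$iii)$] $\lambda(v')\leq0.9\,\lambda(v)$.
\end{itemize}
\end{lema}
\begin{proof}
Let $L$ be a large integer; in particular every point enters $O$ in fewer than $L$ steps. Rokhlin's lemma gives a set of measure greater than $1/(3L)$ whose first $2L$ iterates are disjoint. Moving each of its points to its first visit to $O$, we get a subset of $O$ of the same measure whose return times are at least $L$. Take a compact subset $Q$ of it, of measure greater than $1/(3L)$, and an open neighborhood $O'\subset O$ of $Q$ whose return times are still at least $L$. Let $\chi:\Td\to[0,1]$ be continuous, equal to $1$ on $Q$ and to $0$ outside $O'$. With $\lambda=\lambda(v)$ we set
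\[
t=e^{-\lambda L/2},\qquad c=(1-t)\chi,\qquad v'=v-c\sigma .
\]
Then $i)$ holds. Fix $\theta$, and put $Z=\{p:T^p\theta\in O'\}$ and $c_p=c(T^p\theta)$. By (\ref{decay}),
\[
\tau:=\sup_{p\in Z}\sum_{q\in Z\setminus\{p\}}u^p_q=o(t).
\]
Here and below the estimates are for $L\to\infty$ and are uniform in $\theta$.

The operator associated with $v'$ is $H'=H(I-P)$, where $Py=\sum_{p\in Z}c_py_pu^p$. For the seminorm $\|y\|_Z=\sum_{p\in Z}|y_p|$ we have
\[
\|Py\|_Z\leq(1-t)(1+\tau)\|y\|_Z,\qquad\|Py\|\leq\max\|u\|\cdot\|y\|_Z .
\]
So $\sum_jP^j$ converges. Since $P$ has non-negative entries, $v'$ is admissible.

Let $p\in Z$ and $y=u'^{\,p}$. The equation $H'y=\sigma'_p\delta_p$ reads
\begin{equation}\label{res}
y=\gamma u^p+\sum_{q\in Z\setminus\{p\}}c_qy_qu^q,\qquad\gamma=c_p+\sigma_p'/\sigma_p .
\end{equation}
The coordinate $p$ gives $\gamma\leq1$. Hence $\sigma'\leq t\sigma$ on $Q$. Let $Y=\sum_{q\in Z\setminus\{p\}}y_q$. Summing (\ref{res}) over the coordinates in $Z\setminus\{p\}$ gives $Y\leq\tau+(1-t)(1+\tau)Y$, so
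\[
Y\leq\tau/(t-\tau)=o(1).
\]
The sum in (\ref{res}) thus has norm $o(1)$. Looking again at the coordinate $p$ we get $\gamma=1-o(1)$, and then $\|y-u^p\|=o(1)$. This proves $ii)$.

The coordinate $q\in Z\setminus\{p\}$ of (\ref{res}) gives $(1-c_q)u'^{\,p}_q\geq\gamma u^p_q\geq u^p_q/2$. Let $\theta\in O'$, and let $0=p_0<p_1<\cdots$ be the non-negative elements of $Z$. By (\ref{mult}),
\[
u'^{\,0}_{p_j}\geq2^{-j}\,u^0_{p_j}\prod_{n=1}^{p_j}(1-c_n)^{-1},\qquad j\leq p_j/L .
\]
We take logarithms, divide by $p_j$ and let $j\to\infty$. This gives
\[
\lambda(v')\leq\lambda+\frac{\log2}L+\int\log(1-c)\,d\theta\leq\lambda+\frac{\log2}L+\frac{\log t}{3L}=\frac56\lambda+\frac{\log2}L ,
\]
which proves $iii)$ for large $L$.
\end{proof}

\paragraph{The limit.} Let $O_0=\Td$ and let $v^{(0)}$ be a large constant. By a Neumann series, it is admissible and $\|u^{(0)}-\delta_0\|\leq1/200$. Given $v^{(i)}$ and $O_i$, we obtain $v^{(i+1)}$ and $O_{i+1}$ from lemma \ref{step}, with $\eps=2^{-i}/400$ and $O=\{\theta\in O_i:\sigma^{(i)}(\theta)<2\inf_{O_i}\sigma^{(i)}\}$. Then
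\begin{equation}\label{ind}
\|u^{(i)}-\delta_0\|\leq1/100\ \text{ on }O_i,\qquad\sup_{O_{i+1}}\sigma^{(i)}\leq2\inf_{O_i}\sigma^{(i)},
\end{equation}
and the last quantity is at most $2^{-i}$ for $i\geq1$. Hence $v^{(i)}$ decreases uniformly to a continuous function $v$, and $v=v^{(i)}$ outside $O_{i+1}$.

We check the hypothesis of lemma \ref{test}. If $\theta$ lies in every $O_i$, then $u^{(i)}(\theta)$ converges in $\ell^1$ to a vector $w$ with $\|w-\delta_0\|\leq1/100$ and $Hw=0$, and we take $\sigma=0$.

Otherwise $\theta\in O_i\setminus O_{i+1}$ for some $i$. Let $p<0<q$ be the nearest times at which the orbit of $\theta$ visits $O_{i+1}$. Using the vectors and numbers associated with $v^{(i)}$, put
\[
w=u^0-\beta_pu^p-\beta_qu^q,
\]
with $\beta_p,\beta_q$ chosen so that $w_p=w_q=0$. By (\ref{ind}), each of $u^0,u^p,u^q$ is within $1/100$ of the corresponding basis vector. So this $2\times2$ system has a solution with $|\beta_p|+|\beta_q|\leq1/99$, and $\|w-\delta_0\|\leq1/20$. By (\ref{mult}), $w$ is supported in the open interval $(p,q)$, where $v_n=v_n^{(i)}$. Therefore
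\[
Hw=\sigma_0\delta_0-\beta_p\sigma_p\delta_p-\beta_q\sigma_q\delta_q .
\]
By (\ref{ind}) we have $\sigma_p,\sigma_q\leq2\sigma_0$, so $\|Hw-\sigma_0\delta_0\|\leq\sigma_0/20$. Thus $K(N)$ is always the zero section.

\paragraph{The exponents.} We have $\lambda(v^{(i)})\to0$, so $\lambda(v)\geq0$ by upper semicontinuity of the top exponent. For the opposite inequality, let $z^{(i)}_n(\theta)$ be the solution of (\ref{lin}) for $v^{(i)}$ with $z_{-1}=0$ and $z_0=1$. Its Wronskian with a positive solution has constant sign, so the quotient of the two solutions increases, and $z_n^{(i)}>0$ for $n\geq0$.

The ratios $r_n=z_{n+1}/z_n$ satisfy $r_0=v_0$ and $r_n=v_n-b/r_{n-1}$. By induction on $n$ they are non-increasing in $i$. Hence the corresponding solution for $v$ satisfies $0\leq z_n\leq z_n^{(i)}$ for all $i$ and all $n\geq0$. The entries of $Df^n_\theta(0)$ are $z_n(\theta)$, $z_{n-1}(\theta)$, $-bz_{n-1}(T\theta)$ and $-bz_{n-2}(T\theta)$. So $\lambda(v)\leq\lambda(v^{(i)})$ for every $i$, and $\lambda(v)=0$. Since the Jacobian is $b$, the other exponent is $\log b$. \qed

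\subsection{Proof of theorem \ref{sing}}
The function $\phi$ is a series of coboundaries, as in the constructions of Besicovitch cocycles (see \cite{FL}). A convexity property will allow us to compute the supremum of its Birkhoff sums at every point.

Choose open sets $O_j$, $j\geq1$, with $\overline{O_{j+1}}\subset O_j$, $\bigcap_jO_j=C$, and $T^nO_j\cap O_j=\emptyset$ for $0<|n|\leq2^{j+2}$. Let $\chi_j:X\to[0,1]$ be continuous, equal to $1$ on $O_{j+1}$ and to $0$ outside $O_j$. We put
\[
\psi_j=\sum_{|n|<2^j}\big(1-2^{-j}|n|\big)\,\chi_j\circ T^n .
\]
At each point at most one of the functions $\chi_j\circ T^n$, $|n|\leq2^j$, is non-zero. Hence $0\leq\psi_j\leq1$, $\psi_j=1$ on $O_{j+1}$, and $|\psi_j\circ T-\psi_j|\leq2^{-j}$. The second difference of the sequence of coefficients is negative only at $n=0$, so
\begin{equation}\label{convex}
\psi_j\circ T+\psi_j\circ T^{-1}\geq2\psi_j\qquad\text{outside }O_j .
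\end{equation}
The series $\phi=\sum_j(\psi_j\circ T-\psi_j)$ converges uniformly, and its sum has zero mean for every invariant measure. For all $n\in\Z$,
\[
S_n(\theta):=\log(f_\theta^n)'(0)=\sum_j\big(\psi_j(T^n\theta)-\psi_j(\theta)\big)\leq h(\theta):=\sum_j\big(1-\psi_j(\theta)\big).
\]

We claim that $\sup_nS_n(\theta)=h(\theta)$. Fix $k$, and let $p\leq0\leq q$ be the nearest times at which the orbit of $\theta$ visits $O_{k+1}$. By (\ref{convex}), the part of $S_n(\theta)$ with $j>k$ is a convex function of $n\in[p,q]$. It vanishes at $0$, so it is non-negative at one of the endpoints. At both endpoints $\psi_j(T^n\theta)=1$ for $j\leq k$. Therefore $\sup_nS_n(\theta)\geq\sum_{j\leq k}(1-\psi_j(\theta))$, and the claim follows.

Since $F$ is linear, we conclude that $K_\theta=\{|z|\leq e^{-h(\theta)}\}$. We have $h=0$ on $C$. Conversely, $\psi_j(\theta)=1$ forces $\theta\in O_j$, so $h$ vanishes only on $C$. The set $\{h<\infty\}$ is invariant, so it contains the orbit of $C$.

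Finally suppose $h(\theta)<\infty$. For all large $j$ we have $\psi_j(\theta)>0$, so $T^{n_j}\theta\in O_j$ for some $|n_j|<2^j$. Both $T^{n_j}\theta$ and $T^{n_{j+1}}\theta$ lie in $O_j$, and $|n_j-n_{j+1}|<2^{j+2}$. Hence $n_j$ is eventually equal to a constant $n$, and $T^n\theta\in\bigcap_jO_j=C$. \qed

\bigskip
\noindent\textbf{Question.} The examples of theorems \ref{henon} and \ref{sing} are polynomial in the fibers, but we have only shown them to be continuous in $\theta$. Is there an example as in theorem \ref{henon} that is analytic in $\theta$? For $m=1$, must an indifferent curve of an analytic quasi-periodic \emph{fhd} have uncountably many non-singular fibers?

\begin{thebibliography}{99}
\bibitem{Ah} L.~V.~Ahlfors, \emph{Conformal invariants}, McGraw-Hill, 1973.
\bibitem{Bi} G.~D.~Birkhoff, Surface transformations and their dynamical applications, \emph{Acta Math.} 43 (1920).
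\bibitem{Bo} J.~Bochi, Genericity of zero Lyapunov exponents, \emph{Ergodic Theory Dynam. Systems} 22 (2002).
\bibitem{Co} C.~Conley, \emph{Isolated invariant sets and the Morse index}, CBMS 38, Amer. Math. Soc., 1978.
\bibitem{CNP} D.~Coronel, A.~Navas and M.~Ponce, On the dynamics of non-reducible cylindrical vortices, arXiv:1101.3526.
\bibitem{FLRT} T.~Firsova, M.~Lyubich, R.~Radu and R.~Tanase, Hedgehogs for neutral dissipative germs of holomorphic diffeomorphisms of $(\C^2,0)$, arXiv:1611.09342.
\bibitem{FL} K.~Fr\c{a}czek and M.~Lema\'nczyk, On Hausdorff dimension of the set of closed orbits for a cylindrical transformation, arXiv:1006.4498.
\bibitem{LRT} M.~Lyubich, R.~Radu and R.~Tanase, Hedgehogs in higher dimensions and their applications, arXiv:1611.09840.
\bibitem{Ma} R.~Ma\~n\'e, Quasi-Anosov diffeomorphisms and hyperbolic manifolds, \emph{Trans. Amer. Math. Soc.} 229 (1977).
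\bibitem{PM} R.~P\'erez-Marco, Fixed points and circle maps, \emph{Acta Math.} 179 (1997), 243--294.
\bibitem{P1} M.~Ponce, Local dynamics for fibred holomorphic transformations, \emph{Nonlinearity} 20 (2007), 2939--2955. We refer to the version arXiv:0705.2165.
\bibitem{P2} M.~Ponce, Naishul's theorem for fibred holomorphic maps, arXiv:0911.3860.
\bibitem{SS} R.~J.~Sacker and G.~R.~Sell, Existence of dichotomies and invariant splittings for linear differential systems I, \emph{J. Differential Equations} 15 (1974).
\bibitem{WY} Y.~Wang and J.~You, Examples of discontinuity of Lyapunov exponent in smooth quasiperiodic cocycles, \emph{Duke Math. J.} 162 (2013).
\bibitem{Yo} L.-S.~Young, Lyapunov exponents for some quasi-periodic cocycles, \emph{Ergodic Theory Dynam. Systems} 17 (1997).
\end{thebibliography}
\end{document}
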